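\documentclass[reqno, a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\arrows}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\barrows}[1]{\stackrel{#1}{\hookrightarrow}}

\begin{document}

\title{Blowup Ramsey numbers by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Souza proved that if $G$ is $r$-Ramsey for $H$, then every $r$-colouring of
the edges of the blowup $G[c^t]$ contains a canonical monochromatic copy of
$H[t]$. The constant $c$ depends on $G$ only through the proportion of copies
of $H$ that are forced to be monochromatic. His argument rests on a theorem of
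Nikiforov. We give a short, self-contained proof of both results that uses only
the pigeonhole principle. It yields a smaller constant than Souza's and, like
his proof, allows one class of the monochromatic blowup to be exponentially
large.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For graphs $G$ and $H$, the notation $G \arrows{r} H$ means that no
$r$-colouring of $E(G)$ avoids a monochromatic copy of $H$. Such a graph $G$ is
called \emph{$r$-Ramsey} for $H$. Ramsey~\cite{ramsey} showed that large
complete graphs are $r$-Ramsey for $K_t$, and by the work of Erd\H{o}s and
Szekeres~\cite{es} and Erd\H{o}s~\cite{erdos}, the number of vertices required
grows exponentially with $t$. The growth is also exponential in the bipartite
problem of Beineke and Schwenk~\cite{bs}, which asks for the least $n$ with
$K_{n,n} \arrows{r} K_{t,t}$.

Souza~\cite{souza} extended the bipartite problem to the blowups $G[n]$ of an
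arbitrary graph. Write $G[n] \barrows{r} H[t]$ if every $r$-colouring of the
edges of $G[n]$ contains a monochromatic $H[t]$ that is \emph{canonical}, in
the sense that it blows up a copy of $H$ in $G$ (the definitions are in
Section~\ref{sec:upper}). The least such $n$ is a \emph{blowup Ramsey number}.
It can only be finite if $G \arrows{r} H$, and the main theorem
of~\cite{souza} says that it is then at most exponential in $t$.

\begin{theorem}[Souza]
\label{thm:main}
Whenever $G \arrows{r} H$, there is a constant $c = c(G,H,r)$ such that
$G[c^t] \barrows{r} H[t]$ for every positive integer $t$.
\end{theorem}

The full form of the theorem~\cite[Theorem~2.1]{souza} controls the dependence
on $G$. If $H$ has $k$ vertices, and every $r$-colouring of $G$ makes at least
a proportion $\beta$ of the copies of $H$ monochromatic, then one can take
$\log c = 4^{k^2-k}(r/\beta)^k$, however large $G$ is. This is the form that
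Souza needs for his application to random graphs. Fox, Luo and
Wigderson~\cite{flw} later used a regularity lemma to prove a bound $ab^t$ in
which only $a$ depends on $G$. Gir\~ao and Hancock~\cite{gh} showed that some
dependence on $G$ is unavoidable, already for $H = K_3$.

The difficulty in Souza's proof lies in a partite version of Nikiforov's
theorem~\cite{nik1,nik2}, according to which a positive density of copies of
$H$ forces a blowup of $H$ of logarithmic size. Nikiforov argues by induction
on $k$. He removes the copies with few extensions, maintains a family of
disjoint copies inside the blowup, and applies the convexity argument of
K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst} to an auxiliary bipartite graph.
Proofs with better constants were given by R\"odl and Schacht~\cite{rs}, by
Fox, Luo and Wigderson~\cite{flw}, and by Fox, Wigderson and Zhou~\cite{fwz},
whose argument combines regularity with an energy increment.
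Mubayi~\cite{mubayi} recently found a proof that extends to hypergraphs. It
applies H\"older's inequality repeatedly to the patterns formed by lists of
vertices, and then shows that the entries can be taken distinct.

In this note, we prove the full form of Theorem~\ref{thm:main}, with
$\log c = O(kr/\beta)$, by the pigeonhole principle alone. We go through the
vertex classes once. Each class is cut into small blocks of vertices that look
alike from the blocks already chosen, and we keep the block that meets the most
surviving copies of $H$. The vertices of the copies that survive to the end
span a blowup of $H$.

Sorting vertices by how they are joined to those already chosen is an old
device, used for instance by Erd\H{o}s and Rado~\cite{er}. The closest use of
it that we know is a lemma of Bowen, Lamaison and M\"uyesser~\cite{blm}, which
finds sets of logarithmic size in the classes of a coloured complete
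multipartite graph, with a single colour between any two of them. That lemma
already implies Theorem~\ref{thm:main} with a constant depending on $v(G)$, but
it gives no bound in terms of $\beta$. What we add is the cutting into blocks,
and the choice of a block by the number of copies it retains. This turns the
Ramsey argument into a density argument.

In Section~\ref{sec:upper}, we state the quantified theorem and reduce it to a
density statement, which is proved in Section~\ref{sec:blocks}. We close in
Section~\ref{sec:open} with an open problem.

\section{Upper Bound}
\label{sec:upper}

We begin with the notation, which follows~\cite{souza}. Throughout, $H$ is a
graph with vertex set $[k] = \{1,\dotsc,k\}$. We assume that $H$ has an edge,
since otherwise there is nothing to prove.

The \emph{blowup} $H[t_1,\dotsc,t_k]$ has disjoint vertex classes of sizes
$t_1,\dotsc,t_k$, and two vertices are adjacent when their classes correspond
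to an edge of $H$. We abbreviate $H[t,\dotsc,t]$ to $H[t]$, and denote the
class of a vertex $v$ in $G[n]$ by $V_v$. A copy of $H[t_1,\dotsc,t_k]$ in
$G[n]$ is \emph{canonical} if, for some embedding $\phi$ of $H$ in $G$, its
$j$th class lies in $V_{\phi(j)}$ for every $j$. The arrow $\barrows{r}$
extends to such blowups in the obvious way. Inside $H[n]$ we always take $\phi$
to be the identity. Thus a canonical copy of $H$ in a subgraph
$F \subseteq H[n]$ is a tuple
$(x_1,\dotsc,x_k) \in V_1 \times \dotsb \times V_k$ with $x_ix_j \in E(F)$ for
all $ij \in E(H)$.

Let $M_r(H;G)$ be the least number of monochromatic copies of $H$ in an
$r$-colouring of $E(G)$, so that $M_1(H;G)$ counts all copies of $H$ in $G$. If
$G \arrows{r} H$, then the \emph{robustness}
\[
  \beta_r(H;G) = \frac{M_r(H;G)}{M_1(H;G)}
\]
is positive. Theorem~\ref{thm:main} is the case $m = 1$ of the following
result.

\begin{theorem}
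\label{thm:quant}
Suppose that $G \arrows{r} H$, and let $\lambda = \lceil 3r/\beta_r(H;G)\rceil$
and $c = 4^{k\lambda}$. Then, for all positive integers $m$ and $t$,
\[
  G[mc^t] \barrows{r} H[t,\dotsc,t,mt].
\]
\end{theorem}

As the labelling of $H$ is arbitrary, the large class may be assigned to any
vertex. We derive Theorem~\ref{thm:quant} from the following form of
Nikiforov's theorem.

\begin{theorem}
\label{thm:blocks}
Let $\rho > 0$, and let $F$ be a subgraph of $H[n]$ with at least $\rho n^k$
canonical copies of $H$. Let $s_1,\dotsc,s_k$ be positive integers such that
\begin{equation}
\label{eq:room}
  k s_j 2^{s_1 + \dotsb + s_{j-1}} \leq n \qquad \text{for every } j \in [k].
\end{equation}
Then $F$ contains a canonical copy of $H[t_1,\dotsc,t_k]$, where
$t_j \geq \rho s_j/3$ for every $j \in [k]$.
\end{theorem}

The deduction is the averaging argument of~\cite{souza}.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
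Set $n = mc^t$ and $\rho = \beta_r(H;G)/r$, and fix an $r$-colouring of $G[n]$.
Choose one vertex from each class, uniformly and independently. These vertices
span a coloured copy of $G$, which always has at least $M_r(H;G)$ monochromatic
copies of $H$. There are $rM_1(H;G)$ pairs consisting of a copy $H'$ of $H$ in
$G$ and a colour, so for one of these pairs, $H'$ is monochromatic in that
colour with probability at least $\rho$. The edges of that colour in $H'[n]$
therefore form a graph $F$ with at least $\rho n^k$ canonical copies of $H$.

Apply Theorem~\ref{thm:blocks} to $F$ with $s_1 = \dotsb = s_{k-1} = \lambda t$
and $s_k = \lambda mt$. The left side of~\eqref{eq:room} is at most
$m \cdot k\lambda t \cdot 2^{k\lambda t} \leq m4^{k\lambda t} = n$. Since
$\rho\lambda/3 \geq 1$, we find a canonical $H[t,\dotsc,t,mt]$ in $F$.
\end{proof}

For comparison, we check that this contains Theorem~2.1 of~\cite{souza},
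together with the unbalanced strengthening stated after it.

\begin{corollary}
\label{cor:souza}
Suppose that $G \arrows{r} H$. Let $\rho = \beta_r(H;G)/r$,
$C = \exp(4^{k^2-k}\rho^{-k})$ and $C_0 = C^{1-\rho^{k-1}}$. Then, for every
positive integer $t$,
\[
  G\bigl[\lfloor C^t \rfloor\bigr] \barrows{r} H[t]
  \qquad \text{and} \qquad
  G\bigl[\lfloor C^t \rfloor\bigr] \barrows{r}
    H\bigl[t,\dotsc,t,\lceil C_0^t \rceil\bigr].
\]
\end{corollary}

\begin{proof}
With $\lambda$ and $c$ as in Theorem~\ref{thm:quant}, we have
$\lambda \leq 4/\rho$. As $k \geq 2$, it follows that
$2c \leq \exp(6k/\rho) \leq \exp(4^{k^2-k}/\rho) = C/C_0$. Now take
$m = \lceil C_0^t \rceil \leq 2C_0^t$, so that $mc^t \leq C^t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}
\label{sec:blocks}

\begin{proof}
We choose sets $A_j \subseteq V_j$ with $|A_j| \leq s_j$, for $j = 1,\dotsc,k$
in turn, and discard canonical copies of $H$ in $F$ as we go.

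At step $j$, sort the vertices of $V_j$ into types according to their
$F$-neighbourhood in $A_1 \cup \dotsb \cup A_{j-1}$. Cut each type into blocks
of size $s_j$, allowing one smaller block per type. By~\eqref{eq:room}, the
number of blocks is at most
\[
  \frac{n}{s_j} + 2^{s_1 + \dotsb + s_{j-1}}
    \leq \Bigl(1 + \frac{1}{k}\Bigr) \frac{n}{s_j}.
\]
Let $A_j$ be a block that meets the largest number of surviving copies, and
discard the copies that miss $A_j$. By the pigeonhole principle, the number of
copies that survive all $k$ steps is at least
\[
  \rho n^k \prod_{j=1}^{k} \frac{s_j}{(1+1/k)n}
    \geq \frac{\rho}{3}\, s_1 \dotsm s_k.
\]

Let $B_j$ consist of the vertices of $A_j$ used by these copies. Then
$|B_1| \dotsm |B_k| \geq \rho s_1 \dotsm s_k/3$, and as $|B_i| \leq s_i$ for
all $i$, we get $|B_j| \geq \rho s_j/3$ for all $j$. Finally, let
$ij \in E(H)$ with $i < j$, and let $x \in B_i$. A surviving copy through $x$
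provides a neighbour of $x$ in $A_j$. All vertices of $A_j$ have the same
neighbours in $A_i$, so $x$ is adjacent to the whole of $A_j$, and in
particular to all of $B_j$. Hence $B_1,\dotsc,B_k$ are the classes of the
required blowup.
\end{proof}

If the dependence of $c$ on $G$ is of no concern, then one need not even count
copies. What remains is a streamlined version of the lemma from~\cite{blm}
mentioned above. Let $V(G) = [v]$, $s = r^v t$ and $n = s r^{vs}$. For
$j = 1,\dotsc,v$, the pigeonhole principle gives a set $A_j$ of $s$ vertices of
$V_j$ that agree on the colours of their edges to
$A_1 \cup \dotsb \cup A_{j-1}$. Each vertex of $A_i$ then sends a single colour
to each later $A_j$ with $ij \in E(G)$, and some $t$ vertices of $A_i$ agree on
all of these colours. These $t$-sets span a copy of $G[t]$ whose colouring is
the blowup of a colouring of $G$, and so contain a canonical monochromatic
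$H[t]$.

\section{Open Problems}
\label{sec:open}

With all $s_j$ equal, Theorem~\ref{thm:blocks} gives classes of size
$\Omega(k^{-1}\rho\log n)$ for large $n$. This is linear in $\rho$, as in
Mubayi's proof~\cite{mubayi}, whereas Nikiforov's method gives $\rho^k$. It is
not the best bound known. When $n$ is large in terms of $\rho$, the longer
argument of Fox, Wigderson and Zhou~\cite{fwz} replaces $\rho$ by
$\rho^{1/2+o(1)}$. Likewise, for fixed $G$ and large $t$, the bound $ab^t$
of~\cite{flw} can be much smaller than that of Theorem~\ref{thm:quant}.

The loss in our argument is easy to locate. To end up with $t$ vertices, we
choose a block of about $t/\rho$, and then pay for every possible neighbourhood
in that block. For triangle-free $H$, Gir\~ao, Hunter and Wigderson~\cite{ghw}
showed that the right order in Nikiforov's theorem is $\log n/\log(1/\rho)$.
This suggests the following question.

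\begin{problem}
Is there, for every graph $H$, a constant $K = K(H)$ such that
Theorem~\ref{thm:main} holds with $c = \lceil r/\beta_r(H;G) \rceil^{K}$ for
all $r \geq 2$ and all $G$ with $G \arrows{r} H$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{bs}
L.W. Beineke and A.J. Schwenk,
\emph{On a bipartite form of the Ramsey problem},
Proceedings of the Fifth British Combinatorial Conference (1976), 17--22.

\bibitem{blm}
M. Bowen, A. Lamaison and A. M\"uyesser,
\emph{Finding unavoidable colorful patterns in multicolored graphs},
arXiv:1807.02780 (2018).

\bibitem{erdos}
P. Erd\H{o}s,
\emph{Some remarks on the theory of graphs},
Bulletin of the American Mathematical Society \textbf{53} (1947), 292--294.

\bibitem{er}
P. Erd\H{o}s and R. Rado,
\emph{Combinatorial theorems on classifications of subsets of a given set},
Proceedings of the London Mathematical Society (3) \textbf{2} (1952), 417--439.

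\bibitem{es}
P. Erd\H{o}s and G. Szekeres,
\emph{A combinatorial problem in geometry},
Compositio Mathematica \textbf{2} (1935), 463--470.

\bibitem{flw}
J. Fox, S. Luo and Y. Wigderson,
\emph{Extremal and Ramsey results on graph blowups},
Journal of Combinatorics \textbf{12} (2021), 1--15.

\bibitem{fwz}
J. Fox, Y. Wigderson and Y. Zhou,
\emph{Finding blowups one vertex at a time},
arXiv:2605.23301 (2026).

\bibitem{gh}
A. Gir\~ao and R. Hancock,
\emph{Two Ramsey problems in blowups of graphs},
arXiv:2205.12826 (2022).

\bibitem{ghw}
A. Gir\~ao, Z. Hunter and Y. Wigderson,
\emph{Blowups of triangle-free graphs},
arXiv:2408.12913 (2024).

\bibitem{kst}
T. K\H{o}v\'ari, V.T. S\'os and P. Tur\'an,
\emph{On a problem of K. Zarankiewicz},
Colloquium Mathematicum \textbf{3} (1954), 50--57.

\bibitem{mubayi}
D. Mubayi,
\emph{Large blow-ups of uniform hypergraphs},
arXiv:2611.33108 (2026).

\bibitem{nik1}
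V. Nikiforov,
\emph{Graphs with many $r$-cliques have large complete $r$-partite subgraphs},
Bulletin of the London Mathematical Society \textbf{40} (2008), 23--25.

\bibitem{nik2}
V. Nikiforov,
\emph{Graphs with many copies of a given subgraph},
The Electronic Journal of Combinatorics \textbf{15} (2008), N6.

\bibitem{ramsey}
F.P. Ramsey,
\emph{On a problem of formal logic},
Proceedings of the London Mathematical Society (2) \textbf{30} (1930), 264--286.

\bibitem{rs}
V. R\"odl and M. Schacht,
\emph{Complete partite subgraphs in dense hypergraphs},
Random Structures \& Algorithms \textbf{41} (2012), 557--573.

\bibitem{souza}
V. Souza,
\emph{Blowup Ramsey numbers},
arXiv:1910.13912 (2019).

\end{thebibliography}

\end{document}
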